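\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\D}{\mathcal{D}}

\title[Path connectedness of visual boundaries]{Path connectedness of the visual boundary is not an invariant of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a group that acts freely and cocompactly on two $\CAT$ square complexes, such that the visual boundary of the first is path connected and the visual boundary of the second has continuum many path components. The second complex is obtained from the first by doubling one orbit of hyperplanes. Thus path connectedness of the visual boundary is not an invariant of $\CAT$ groups, and the visual boundary of a cubulated group depends on the cubulation, even up to homotopy. In contrast, the Morse boundaries of the two complexes are equivariantly homeomorphic in the visual topology.
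\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:Introduction}

Every topological property of the boundary of a hyperbolic group is a quasi-isometry invariant. For a group acting geometrically on a $\CAT$ space $X$, it is much less clear what the visual boundary $\partial X$ says about the group. Croke and Kleiner found a right-angled Artin group with two non-homeomorphic visual boundaries (\cite{CK00}), and Wilson showed that the same group has uncountably many (\cite{Wilson}). Since then, two questions have shaped the subject. Which parts of the boundary are determined by the group, and which of its properties are?

The first question leads to the Morse boundary of Charney and Sultan (\cite{CS}), and here $\CAT$ cube complexes behave particularly well. Incerti-Medici proved that the visual topology on the Morse boundary of a uniformly locally finite $\CAT$ cube complex can be read off from the hyperplanes (\cite{IM}). Abbott and Incerti-Medici showed that this topology is the same for all cubulations of a group that admit factor systems (\cite{AIM}).

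One may hope that the whole visual boundary is independent of the cubulation. The spaces of Croke and Kleiner do not rule this out, because they are produced by changing angles, and so they leave the class of cube complexes. Qing kept the right angles and changed the edge lengths instead. She showed that this alters the \emph{equivariant} homeomorphism type of the boundary (\cite{Qing}). On the other hand, Fern\'os, Futer and Hagen proved that such changes of edge lengths never alter the homotopy type of the Tits boundary (\cite{FFH}).\\

Regarding the second question, the shape and the dimension of $\partial X$ depend only on the group (\cite{Bestvina, Ontaneda, GO}), and so does connectedness. The next property to consider is path connectedness. It has received attention because it implies semistability at infinity, which is a quasi-isometry invariant (see \cite{Geoghegan, GS}). The boundary is path connected if the group is one-ended and hyperbolic, or one-ended with isolated flats (\cite{BenZvi}). It is not path connected for the Croke--Kleiner complex (\cite{CK00, CMT}) and for many other right-angled Artin groups (\cite{BZK}). The last paper also contains groups with several boundaries, all of which are path connected. To our knowledge, no group was known to have boundaries of both kinds. We show that such a group exists, and that both spaces can be taken to be square complexes.

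\begin{thm} \label{thm:A}
There is a group $G$ that acts freely, cocompactly and cubically on two $\CAT$ square complexes $X$ and $X'$, such that $\partial X$ is path connected and $\partial X'$ has continuum many path components. The complex $X'$ is obtained from $X$ by doubling the hyperplanes in one $G$-orbit.
\end{thm}

Doubling a hyperplane means subdividing each edge dual to it into two unit edges. The group $G$ is the amalgam of a right-angled Artin group on six generators $a,b_1,b_2,a',b_1',b_2'$ with two surface groups along cyclic subgroups. Every assignment $l$ of positive lengths to the six generators yields a $\CAT$ complex of rectangles $X_l$ on which $G$ acts geometrically (see section \ref{subsec:Complex}). We decide path connectedness for all of these.

\begin{thm} \label{thm:B}
The boundary $\partial X_l$ is path connected if and only if
\[ \frac{l(a')+l(b_1')}{l(a)+l(b_1)} = \frac{l(a')+l(b_2')}{l(a)+l(b_2)}. \]
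Otherwise it has continuum many path components.
\end{thm}

So an arbitrarily small change of one length can destroy path connectedness. Taking products moves the phenomenon to any dimension.

\begin{cor} \label{cor:Higher}
For every $k\geq 0$, the group $G\times\Z^k$ acts geometrically on two $\CAT$ cube complexes, such that the visual boundary of the first is $k$-connected and the visual boundary of the second has uncountable singular homology in degree $k$.
\end{cor}

None of this is visible on the Morse boundary.

\begin{cor} \label{cor:Morse}
The Morse boundaries of $X$ and $X'$, equipped with the visual topology, are $G$-equivariantly homeomorphic, although $\partial X$ and $\partial X'$ are not homotopy equivalent.
\end{cor}

In particular, these two cubulations do not display the back-traveling that is asked for at the end of \cite{IM}, and we do not settle that question.\\

Let us describe the mechanism. The space $X_l$ contains products of two trees, which we call blocks, glued to each other along flats. Each boundary point of a block has a slope. To every block we attach planes along lines of one particular slope, and the boundaries of these planes allow a path to cross the block at that slope. There are two types of blocks, and their slopes are the two sides of the equation in Theorem \ref{thm:B}. If the slopes agree, a path can cross infinitely many blocks at constant slope, and we show that it then converges. If they differ, there are chains of blocks that force every path to oscillate.

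Several ingredients have earlier sources. Blocks, itineraries and the study of geodesics through planar pictures go back to Croke and Kleiner (\cite{CK00, CK02}); for planar pictures in complexes of rectangles, see also \cite{CM}. Forced oscillation along a rapidly growing itinerary is the reason why the Croke--Kleiner boundary is not path connected (\cite{CMT, BZK}). Our paths are built by a recursion in the style of Bestvina and Mess (\cite{BM}), which relies on the fact that the Whitehead graph of a commutator is a cycle. What is new is the use of diagonal lines to select a slope, and the resulting convergence.\\

The paper has four further sections. Section \ref{sec:Preliminaries} contains the construction of $X_l$ and its decomposition into pieces. Section \ref{sec:Chains} describes the geodesics in a chain of blocks. Theorems \ref{thm:A} and \ref{thm:B} are proved in section \ref{sec:Comparison}. In section \ref{sec:Morse}, we derive the corollaries and pose a question.

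\section{Preliminaries} \label{sec:Preliminaries}

\subsection{The visual boundary} \label{subsec:Visual}

Our reference for $\CAT$ spaces is \cite{BH}. Let $X$ be a proper $\CAT$ space with base point $o$. With the visual topology, $\overline X = X\cup\partial X$ is compact and metrizable, and we fix a compatible metric on it. The boundary of a closed convex subset of $X$ is a closed subspace of $\partial X$. We use freely that local geodesics are geodesics and that closed, connected, locally convex subsets are convex. Convexity of the metric implies the following.

\begin{enumerate}
\item[$(*)$] Fix $\kappa\geq 0$. The set of $z\in\overline X$ for which the geodesic from $o$ to $z$ passes within distance $\kappa$ of $y$ has diameter tending to $0$, uniformly as $d(o,y)\to\infty$.
\end{enumerate}

\begin{lem} \label{lem:Sides}
Suppose that $X$ is the union of two closed sets, called sides, whose intersection is at finite Hausdorff distance from a closed convex set $E$. For $\zeta\in\partial X\setminus\partial E$, all rays to $\zeta$ eventually lie in one and the same side, and outside the other. This divides $\partial X\setminus\partial E$ into two disjoint open sets.
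\end{lem}

\begin{proof}
Along a ray to $\zeta$, the distance to $E$ is convex and unbounded, so it tends to infinity. This gives the first statement. Pick a time at which this distance is large and exceeds its initial value. The same holds for all nearby rays with the same initial point. By convexity, their distance to $E$ increases from that time on, so they stay in the same side.
\end{proof}

Let $T$ and $T'$ be metric trees. In $T\times T'$ we call the first factor \emph{horizontal} and the second \emph{vertical}. The \emph{slope} of a geodesic is the ratio of its vertical speed to its horizontal speed. Asymptotic rays have the same slope, so every point of the join $\partial(T\times T')=\partial T*\partial T'$ has a slope in $[0,\infty]$. The points of a given slope in $(0,\infty)$ correspond to the pairs in $\partial T\times\partial T'$.

\subsection{The complexes $X_l$} \label{subsec:Complex}

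For $i=1,2$, let $M_i$ be the product of a rose with petals $a,b_i$ and a rose with petals $a',b_i'$. Glue $M_1$ to $M_2$ along the torus $a\times a'$. The result $M$ is the Salvetti complex of the graph in figure \ref{fig:Graph}. We give its edges the lengths prescribed by $l$, so that its squares become Euclidean rectangles. In $M_i$, consider the loop of eight edges
\[ \gamma_i := a\,b_i\,a^{-1}b_i^{-1}\,a'\,b_i'\,a'^{-1}b_i'^{-1}, \]
and put
\[ \mu_i := \frac{l(a')+l(b_i')}{l(a)+l(b_i)}. \]

\begin{figure}
\begin{tikzpicture}[scale=1.3]
\draw (0,0) -- (2,0) -- (2,1) -- (0,1) -- cycle;
\draw (1,0) -- (1,1);
\foreach \x in {0,1,2} \foreach \y in {0,1} \draw [fill] (\x,\y) circle [radius=0.04];
\node [above] at (0,1) {$b_1'$};
\node [above] at (1,1) {$a$};
\node [above] at (2,1) {$b_2'$};
\node [below] at (0,0) {$b_1$};
\node [below] at (1,0) {$a'$};
\node [below] at (2,0) {$b_2$};
\end{tikzpicture}
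\caption{The defining graph of $\pi_1(M)$.}
\label{fig:Graph}
\end{figure}

We want to attach a closed surface along $\gamma_i$. As $\gamma_i$ has corners, the surface needs large angles there. Regard $\gamma_i$ as an abstract cycle with eight edges, and form its product with a cycle of two unit edges. This is a torus made of sixteen rectangles. Cut open each of the sixteen edges parallel to the second factor. Into each cut, glue a flat torus that is tiled by unit squares and has been slit along one edge with distinct endpoints. This adds an angle of $2\pi$ at both ends of the cut. We obtain a closed surface $\Sigma_i$ of genus $17$. It contains a copy $\gamma_i\times\{\text{vertex}\}$ of our cycle, and at every vertex of this copy the angle on either side is $3\pi$.

Let $Q_l$ be the complex obtained by attaching $\Sigma_1$ and $\Sigma_2$ to $M$, where the copy of $\gamma_i$ in $\Sigma_i$ is glued along the loop $\gamma_i$ in $M_i$. The link of the vertex of $M$ is a simple bipartite graph with edges of length $\frac\pi2$. Attaching the surfaces only adds arcs of length $3\pi$ to it. All other vertex links are circles of length at least $2\pi$. By the link condition, the universal covering $X_l$ of $Q_l$ is $\CAT$. The group
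\[ G := \pi_1(Q_l) = \pi_1(\Sigma_1) *_{\Z} \pi_1(M_1) *_{\Z^2} \pi_1(M_2) *_{\Z} \pi_1(\Sigma_2) \]
does not depend on $l$. If $l$ takes integer values, then $X_l$ is a square complex after its rectangles are subdivided.

\subsection{Blocks, planes and itineraries} \label{subsec:Blocks}

The splitting of $G$ exhibits $X_l$ as a tree of spaces over the Bass--Serre tree $\mathcal T$. There are two kinds of vertex spaces, which we call \emph{pieces}.

A \emph{block of type $i$} is a copy $T\times T'$ of the universal covering of $M_i$. It is a product of two $4$-valent trees. A \emph{plane} is a copy of the universal covering of $\Sigma_1$ or $\Sigma_2$.

There are also two kinds of edge spaces. A \emph{wall} is a flat $\ell\times\ell'$ in a block, where $\ell$ is a line of $a$-edges and $\ell'$ is a line of $a'$-edges. It joins a block of type $1$ to a block of type $2$. Note that distinct lines of $a$-edges in $T$ are disjoint, and similarly in $T'$. A \emph{seam} is a line that covers $\gamma_i$. It joins a block of type $i$ to a plane.

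By an \emph{axis} in $T$ or $T'$ we mean the axis of a conjugate of $[a,b_i]$ or $[a',b_i']$, respectively. We record two facts about a block of type $i$.

\begin{enumerate}
\item[(S1)] Every seam lies in a product $A\times A'$ of axes, at uniformly bounded Hausdorff distance from a line of slope $\mu_i$. Conversely, every point of such a product is uniformly close to a seam contained in it.
\item[(S2)] An $a$-edge and a $b_i$-edge that share a vertex of $T$ lie on a common axis. The same is true in $T'$.
\end{enumerate}

Indeed, $\pi_1(M_i)$ acts transitively on the flats $A\times A'$ and their stabilizers act cocompactly on them, which gives (S1). The four turns of the cyclic word $ab_ia^{-1}b_i^{-1}$ give (S2).

Each edge space divides $X_l$ into two sides, namely the unions of the pieces in the two halves of $\mathcal T$. Lemma \ref{lem:Sides} applies to these sides.

Planes are not convex, but this is easily repaired. For each seam $L\subset A\times A'$, choose a flat strip in $A\times A'$ that contains $L$ in its interior, and do so $G$-equivariantly. For a plane $P$, let $P^+$ be the union of $P$ with the strips around its seams.

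\begin{lem} \label{lem:Planes}
\begin{enumerate}
\item Blocks, walls and the sets $P^+$ are convex. The boundary $\partial P:=\partial P^+$ is a circle.
\item The two endpoints of a seam $L$ are joined by an arc $\alpha_L\subset\partial X_l$ with the following property. Every ray that starts on the block side of $L$ and ends at an interior point of $\alpha_L$ meets $L$.
\item There is a constant $D$ such that for any two distinct seams $L,L'$ of a plane $P$, all geodesics from $L$ to $L'$ pass within distance $D$ of a common point of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
For convexity we check that the link of the subset contains every geodesic of length less than $\pi$ between two of its points. Such a geodesic cannot traverse an arc of length $3\pi$. For blocks and walls the condition follows, because their vertex links are full subgraphs of the link in $M$. At a vertex of a seam, the link of $P^+$ is a circle of length $2\pi$ in the link of $M$, together with two of the arcs of length $3\pi$. This satisfies the condition too, since the ambient link has no cycle shorter than $2\pi$. At all other points the condition is clear.

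The stabilizer of $P$ is a hyperbolic surface group and acts geometrically on $P^+$. Hence $P^+$ is Gromov hyperbolic and its boundary is a circle. Let $\alpha_L$ be either arc of this circle between the endpoints of $L$. A ray in $P^+$ to an interior point of $\alpha_L$ leaves the strip around $L$, so it ends on the plane side of $L$. Now (2) follows from Lemma \ref{lem:Sides}.

Distinct lifts of a closed geodesic on a closed hyperbolic surface have uniformly bounded projections onto each other. This implies (3) for the hyperbolic plane, and (3) passes to $P^+$ by stability of quasi-geodesics.
\end{proof}

Let $N\subset\partial X_l$ be the union of the boundaries of all pieces. Each of these boundaries is path connected, and the boundaries of adjacent pieces intersect. Thus $N$ is path connected.

Let $\zeta\in\partial X_l\setminus N$ and let $V$ be a piece. By Lemma \ref{lem:Planes}(1), a ray from $V$ to $\zeta$ eventually leaves $V$ for good. So $\zeta$ lies on the far side of exactly one edge space of $V$. Following these edges, we obtain a geodesic ray $V_1,V_2,\dots$ in $\mathcal T$, which we call an \emph{itinerary} of $\zeta$.

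\section{Geodesics in a chain of blocks} \label{sec:Chains}

A \emph{chain} is a geodesic ray $B_1,B_2,\dots$ in $\mathcal T$ that consists of blocks. Fix a chain and a vertex $o\in B_1$ for this section. Write
\[ B_n=T_n\times T_n', \qquad W_n=B_n\cap B_{n+1}=\ell_n\times\ell_n'. \]
The union $C:=\bigcup_n B_n$ is convex, since blocks are convex and walls separate.

Gluing $T_n$ to $T_{n+1}$ along $\ell_n$ for all $n$ yields a tree $Y$. In the same way, the $T_n'$ form a tree $Y'$. Then $C$ is the subcomplex $\bigcup_n T_n\times T_n'$ of $Y\times Y'$, equipped with its path metric. Let $\pi$ and $\pi'$ be the projections to $Y$ and $Y'$.

We root these trees at $\pi(o)$ and $\pi'(o)$. A point or end $u$ of a rooted tree lies \emph{beyond} a point $u_0$ if the geodesic from the root to $u$ contains $u_0$. A point $z\in C$ lies beyond $x\in C$ if this is true in both coordinates. Define a $1$-Lipschitz map $\Phi=(h,v):C\to\R^2$ by
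\[ h(x):=d(\pi(o),\pi(x)), \qquad v(x):=d(\pi'(o),\pi'(x)). \]
A \emph{sheet} is a set $C\cap(r\times r')$, where $r\subset Y$ and $r'\subset Y'$ are geodesic segments or rays that start at the roots. The map $\Phi$ embeds each sheet into $\R^2$ and preserves the lengths of paths in it. We will therefore think of sheets as planar regions. A straight segment that lies in a sheet is a geodesic, because $\Phi$ is $1$-Lipschitz.

\begin{lem} \label{lem:Sheets}
The projections of a geodesic in $C$ to $Y$ and $Y'$ do not backtrack. Every sheet is convex and meets each horizontal or vertical line of $\R^2$ in an interval.
\end{lem}

\begin{proof}
For $u\in Y$, the indices $n$ with $u\in T_n$ form an interval, and $\pi^{-1}(u)$ is the union of the corresponding trees $T_n'$. So it is a subtree of $\{u\}\times Y'$. It is convex in $Y\times Y'$ and hence in $C$. Therefore a geodesic meets each fibre of $\pi$ in a connected set, which means that its projection does not backtrack. The same holds for $\pi'$. The statements about sheets follow.
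\end{proof}

In particular, $h$ and $v$ are non-decreasing along geodesics that start at $o$. We compare the images of such geodesics in $\R^2$ along the lines $h+v=\mathrm{const}$. A point is \emph{above} a geodesic if its $v$-coordinate is at least that of the point of the geodesic on the same line. The terms \emph{below}, \emph{strictly above} and \emph{strictly below} are defined likewise. If two geodesics from $o$ lie in the same sheet and meet, then they agree up to the meeting point. So one of them always stays above the other.

We call the chain \emph{proper} if neither $(\ell_n)$ nor $(\ell_n')$ is eventually constant. Assume this for the rest of the section. If $\ell_{n-1}\neq\ell_n$, these two lines are disjoint. Hence the points of the lines $\ell_n$ that are closest to the root go to infinity along a ray $r\subset Y$. Similarly we get a ray $r'\subset Y'$. The \emph{main sheet} of the chain is
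\[ \Omega := C\cap(r\times r') = \bigcup_n R_n, \qquad R_n := (r\cap T_n)\times(r'\cap T_n'). \]
The $R_n$ are compact rectangles, possibly degenerate, and the minima of $h$ and $v$ on $R_n$ tend to infinity. Thus $h$ and $v$ tend to infinity along every ray in $\Omega$. A ray from $o$ lies in $\Omega$ if and only if it meets every wall $W_n$. We identify $\partial\Omega$ with the set of these rays, which is linearly ordered by the relation of lying above.

We call such a ray \emph{straight of slope $s$} if it eventually follows a line of slope $s\in(0,\infty)$.

\begin{lem} \label{lem:Arc}
Strictly between any two distinct rays in $\partial\Omega$ there is a straight one. The space $\partial\Omega$ is a point or an arc.
\end{lem}

\begin{proof}
Let $\rho_1<\rho_2$, and let $w$ be their last common point. The planar region between the two rays lies in $\Omega$, because $\Omega$ meets vertical lines in intervals. Both rays are piecewise linear. After $w$, the slope of $\rho_2$ cannot decrease at a corner, since we could cut that corner within the region between the rays. In the same way, the slope of $\rho_1$ cannot increase after $w$.

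Let $s_1<s_2$ be the slopes at which the rays leave $w$, and pick $s\in(s_1,s_2)$. The half-line of slope $s$ from $w$ runs strictly between $\rho_1$ and $\rho_2$. The geodesic from $o$ to any of its points stays between $\rho_1$ and $\rho_2$, so it passes through $w$. Hence $[o,w]$, followed by this half-line, is the desired ray.

The order on the compact metrizable space $\partial\Omega$ is closed, so it induces the topology. We have just seen that it has no jumps. Thus $\partial\Omega$ is a point or an arc.
\end{proof}

The next lemma says that straight rays are barriers, even for geodesics that leave the main sheet. Both halves of Theorem \ref{thm:B} rest on it. For $x\in C$, write $\square_x:=[0,h(x)]\times[0,v(x)]$.

\begin{lem} \label{lem:Barrier}
Let $\rho\in\partial\Omega$ be a straight ray that follows the line $\Lambda$ from the point $y$ on. Let $x\in\Omega\cap B_n$ satisfy $h(x)>h(y)$ and $v(x)>v(y)$, and let $z\in B_n$ lie beyond $x$. If $\Phi(x)$ and $\Phi(z)$ are above $\Lambda$, then $\Phi([o,z])\cap\square_x$ is above $\rho$. The same statement holds with `below' in place of `above'.
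\end{lem}

\begin{proof}
The second statement is the first one with the coordinates exchanged. Let $S$ be the sheet spanned by $[\pi(o),\pi(z)]$ and $[\pi'(o),\pi'(z)]$. It contains $\sigma:=[o,z]$. Since $z$ lies beyond $x$, the sheets $S$ and $\Omega$ coincide over $\square_x$, as subsets of $C$. Since $x$ and $z$ lie in the product $B_n$, the sheet $S$ contains the rectangle
\[ R:=[h(x),h(z)]\times[v(x),v(z)]. \]

Suppose that a point $p_0$ of $\sigma$ in $\square_x$ is strictly below $\rho$. As $\Phi(z)$ is above $\rho$, the planar curves $\sigma$ and $\rho$ meet after $p_0$. Let $q$ be the first such meeting point, and let $\tau\subset\R^2$ be the part of $\Phi(\rho)$ between the origin and $q$.

We show that $\tau$ lies in $S$. Let $p\in\tau$. If $h(p)\leq h(x)$, then $p\in\square_x$, because $\Phi(x)$ is above $\Lambda$. Hence $p\in S$. If $h(p)>h(x)$, consider the vertical line through $p$. It meets $\sigma$ between $p_0$ and $q$, where $\sigma$ is below $\rho$. So it contains a point of $S$ of height at most $v(p)$. It also contains the point $(h(p),v(z))\in R$, and $v(z)\geq v(q)\geq v(p)$. By Lemma \ref{lem:Sheets}, $p\in S$.

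Viewed as a path in $S$, the curve $\tau$ agrees with the geodesic $\rho$ as long as $h\leq h(x)$, and it is straight from $y$ on. Since $h(y)<h(x)$, it is a local geodesic. So $\tau$ is the geodesic from $o$ to the point $q$ of $\sigma$. But it misses $p_0$, a contradiction.
\end{proof}

\section{Comparing the visual boundaries} \label{sec:Comparison}

Theorem \ref{thm:B} is the combination of the following two propositions.

\begin{prop} \label{prop:Equal}
If $\mu_1=\mu_2$, then $\partial X_l$ is path connected.
\end{prop}

\begin{prop} \label{prop:Unequal}
If $\mu_1\neq\mu_2$, then $\partial X_l$ has continuum many path components.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X=X_l$ with all lengths equal to $1$. Then $\mu_1=\mu_2=1$. Let $X'$ be the complex with $l(b_2')=2$ and all other lengths equal to $1$. Then $\mu_1=1$ and $\mu_2=\frac32$. The edges of $Q_l$ whose length has changed are exactly those dual to the hyperplane that crosses $b_2'$.
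\end{proof}

To prove Proposition \ref{prop:Equal}, we first construct paths that cross a single block at its preferred slope. Let $B=T\times T'$ be a block of type $i$ in a chain with base point $o$, and put $\mu:=\mu_i$. For $x\in B$ define
\[ \D_B(x):=\{\, z\in B \mid z \text{ lies beyond } x \text{ and } v(z)-v(x)=\mu\,(h(z)-h(x)) \,\}. \]
This is a union of rays that start at $x$. Their endpoints form a compact set $\partial\D_B(x)$. It consists of the points of slope $\mu$ whose two coordinates lie beyond those of $x$. If $z\in\D_B(x)$, then $\D_B(z)\subset\D_B(x)$, and the geodesic from $x$ to any point of $\D_B(z)$ passes through $z$.

\begin{lem} \label{lem:Crossing}
There is a constant $\kappa$, depending only on $l$, with the following property. Any two points of $\partial\D_B(x)$ are joined by a path in $\partial X_l$, each point $\zeta$ of which either lies in $\partial\D_B(x)$ or is such that the ray from $o$ to $\zeta$ passes within distance $\kappa$ of $\D_B(x)$.
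\end{lem}

\begin{proof}
We drop the index $B$. Say that a seam of $B$ is \emph{available at $x$} if it lies in the $\kappa$-neighbourhood of $\D(x)$ and both of its endpoints lie in $\partial\D(x)$.

Let $U\subset T$ be the set of points beyond $\pi(x)$ at distance $1$ from it. Let $U'\subset T'$ be the set of points beyond $\pi'(x)$ at distance $\mu$ from it. We call the finitely many points of $U\times U'\subset\D(x)$ the \emph{children} of $x$. The set $\partial\D(x)$ is the union of the sets $\partial\D(z)$ over all children $z$. Two children $z_1,z_2$ are \emph{linked} if some seam available at $x$ has one endpoint in $\partial\D(z_1)$ and the other in $\partial\D(z_2)$.

\begin{claim} \label{claim:Linked}
If $\kappa$ is large enough in terms of $l$, then any two children of $x$ are connected by a sequence of links.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Linked}]
The two factors play the same role in the argument, so it suffices to fix $u\in U$ and to connect all points of $\{u\}\times U'$. Choose a vertex $w\in T$ beyond $u$ and at most one edge away from it. At least three of the four edges at $w$ point away from the root. By (S2), there is an axis $A$ through $w$ that lies entirely beyond $w$.

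Let $w'\in T'$ be a vertex beyond $\pi'(x)$ at distance less than $\mu$ from it. Consider an $a'$-edge $e_1$ and a $b_i'$-edge $e_2$ at $w'$ that both point away from the root. They lie on an axis $A'$. By (S1), the flat $A\times A'$ contains a seam $L$ that passes uniformly close to $(w,w')$. Both halves of $L$ are uniformly close to $\D(w,w')$. This set is uniformly close to $\D(x)$, since $(w,w')$ lies beyond $x$ at bounded distance. So $L$ is available at $x$ if $\kappa$ is large. It links a point of $\{u\}\times U'$ reached through $e_1$ to one reached through $e_2$.

We now show that the points $(u,u')$ with $u'\in U'$ beyond $w'$ are all connected. We use induction on the number of vertices beyond $w'$ that are at distance less than $\mu$ from $\pi'(x)$. By induction, or because there is only one of them, the points reached through a given edge at $w'$ are connected. Both labels occur among the edges at $w'$ that point away from the root, so the links found above connect all these groups. Finally, take $w'$ to be the first vertex beyond $\pi'(x)$. If its distance from $\pi'(x)$ is at least $\mu$, then $U'$ is a single point and there is nothing to prove.
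\end{proof}

For $z\in\D(x)$, let $F(z)$ be the union of $\partial\D(z)$ and of the arcs $\alpha_L$ of all seams $L$ available at $z$. Then $F(z')\subset F(z)$ whenever $z'\in\D(z)$. By Lemma \ref{lem:Planes}(2), a ray from $o$ or from $x$ to an interior point of such an arc meets $L$. So all points of $F(x)$ have the property required in the lemma. Moreover, a ray from $x$ to a point of $F(z)$ passes within distance $\kappa$ of a point of $\D(z)$. By convexity of the metric, it passes within distance $\kappa$ of $z$. By $(*)$, the diameter of $F(z)$ tends to $0$ as $d(x,z)\to\infty$.

Let $\zeta,\zeta'\in\partial\D(x)$. By Claim \ref{claim:Linked}, we can get from $\zeta$ to $\zeta'$ by finitely many arcs $\alpha_L\subset F(x)$ and finitely many jumps, where each jump has both ends in $\partial\D(z)$ for some child $z$. Parametrize the arcs by disjoint closed subintervals of $[0,1]$, leaving an open gap for each jump. By inserting constant arcs, we may assume that all gaps have length at most $\frac12$. Now treat each gap in the same way, with $x$ replaced by the corresponding child, and continue inductively.

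A gap of generation $k$ has length at most $2^{-k}$. All values that are later assigned in it lie in one set $F(z)$ with $d(x,z)\geq k$. Thus we have defined a uniformly continuous map on a dense subset of $[0,1]$, and it extends to a path from $\zeta$ to $\zeta'$. The values added by this extension are limits of endpoints of gaps, so they lie in the closed set $\partial\D(x)$. Hence the path lies in $F(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Equal}]
Write $\mu:=\mu_1=\mu_2$. Since $N$ is path connected, it is enough to join each $\zeta\in\partial X_l\setminus N$ to $N$. Let $V_1,V_2,\dots$ be an itinerary of $\zeta$, and take $o\in V_1$. There are three cases.\\

Case 1: Infinitely many $V_n$ are planes. Choose points $p_n\in\partial V_n\cap\partial V_{n+1}$, and join $p_{n-1}$ to $p_n$ by a path $\beta_n$ in $\partial V_n$. Let $V_m$ be a plane, with $m>1$. The itinerary enters and leaves it through distinct seams. Let $y_m\in V_m$ be the point that Lemma \ref{lem:Planes}(3) provides for them. Every geodesic from $o$ to a piece $V_n$ with $n>m$ meets both seams, so it passes within distance $D$ of $y_m$. The same is then true for the rays to $\zeta$ and to all points of $\beta_n$. The planes form a locally finite family, so $d(o,y_m)\to\infty$. By $(*)$, the paths $\beta_n$ converge uniformly to $\zeta$. Their concatenation joins $N$ to $\zeta$.\\

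In the remaining cases we discard finitely many pieces, so that the itinerary is a chain $B_1,B_2,\dots$. We choose a vertex $o\in B_1$ and use the notation of section \ref{sec:Chains}. The ray from $o$ to $\zeta$ meets every wall $W_n$.\\

Case 2: The chain is not proper. Say $\ell_n=\ell$ for all $n\geq m$; the other possibility is symmetric. The ray to $\zeta$ projects into $\ell$ whenever it meets one of the walls $W_n$ with $n\geq m$. By Lemma \ref{lem:Sheets}, it eventually lies in the convex product $\ell\times\bigcup_{n>m}T_n'$. The boundary of this product is a suspension, hence path connected. It contains both $\zeta$ and $\partial W_m\subset N$.\\

Case 3: The chain is proper. Then $\zeta\in\partial\Omega$. By Lemma \ref{lem:Arc}, it suffices to join $N$ to any one point of $\partial\Omega$. We first select this point.

Let $\mathcal A$ be the set of straight rays in $\partial\Omega$ of slope at most $\mu$, and let $\mathcal B$ be the set of those of slope at least $\mu$. Suppose that a ray in $\mathcal A$ lies above a ray in $\mathcal B$. Then they eventually have the same slope. The strip between them lies in $\Omega$, so they are asymptotic and hence equal. Thus all of $\mathcal A$ lies below all of $\mathcal B$. By compactness, there is a ray $\rho^*\in\partial\Omega$ that lies above every ray in $\mathcal A$ and below every ray in $\mathcal B$. It is unique, since by Lemma \ref{lem:Arc} there would be a straight ray strictly between any two such rays. Let $\zeta^*$ be its endpoint, and let $x_n$ be the first point of $\rho^*$ in $W_n$. Put
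\[ \D_n:=\D_{B_{n+1}}(x_n). \]

\begin{claim} \label{claim:Converge}
Every sequence of points $z_n\in\D_n$ converges to $\zeta^*$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Converge}]
We have $h(x_n),v(x_n)\to\infty$, and the part of $[o,z_n]$ over $\square_{x_n}$ lies in $\Omega$. So every subsequential limit $\sigma$ of the geodesics $[o,z_n]$ is a ray in $\Omega$.

Let $\rho\in\mathcal A$, and let $\Lambda$ be the line that it eventually follows. As $\rho^*$ lies above $\rho$, the point $\Phi(x_n)$ is above $\Lambda$ for large $n$. So is $\Phi(z_n)$, because it is reached from $\Phi(x_n)$ by moving forward with slope $\mu$, and the slope of $\Lambda$ is at most $\mu$. By Lemma \ref{lem:Barrier}, $\sigma$ lies above $\rho$. In the same way, $\sigma$ lies below every ray in $\mathcal B$. Hence $\sigma=\rho^*$.
\end{proof}

The line $\ell_n$ has an end beyond $\pi(x_n)$, and $\ell_n'$ has an end beyond $\pi'(x_n)$. Let $p_n\in\partial W_n$ be the point of slope $\mu$ determined by two such ends. The point $x_{n+1}$ lies beyond $x_n$, and both walls $W_n$ and $W_{n+1}$ lie in $B_{n+1}$. Therefore both $p_n$ and $p_{n+1}$ belong to $\partial\D_n$. This is where we use that the two types of blocks have the same slope.

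Join $p_n$ to $p_{n+1}$ by a path $\beta_n$ as in Lemma \ref{lem:Crossing}. By Claim \ref{claim:Converge} and $(*)$, the paths $\beta_n$ converge uniformly to $\zeta^*$. Their concatenation joins $p_1\in N$ to $\zeta^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Unequal}]
By symmetry, we may assume that $\mu_1<\mu_2$. Choose $\lambda>1$ with $\lambda^{-1}\leq\mu_1<\mu_2\leq\lambda$, and let $m$ be the largest edge length.

Fix a wall $W_0=\ell_0\times\ell_0'$ and a vertex $o\in W_0$. Let $B_1$ be the block of type $1$ that contains $W_0$. We construct a chain inductively, by choosing a wall $W_n$ in $B_n$ and letting $B_{n+1}$ be the other block that contains it. So $B_n$ has type $1$ for odd $n$ and type $2$ for even $n$.

\begin{itemize}
\item If $n$ is odd, choose a $b_1'$-edge $e_n\subset T_n'$ with one endpoint on $\ell_{n-1}'$. Let $\ell_n'$ be the line of $a'$-edges through its other endpoint. Put $\ell_n:=\ell_{n-1}$ and $c_n:=d(\pi'(o),\ell_n')$.
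\item If $n$ is even, choose a $b_2$-edge $e_n\subset T_n$ with one endpoint on $\ell_{n-1}$. Let $\ell_n$ be the line of $a$-edges through its other endpoint. Put $\ell_n':=\ell_{n-1}'$ and $c_n:=d(\pi(o),\ell_n)$.
\end{itemize}

We set $c_0:=0$ and choose the edges so far out that
\begin{equation} \label{eq:Growth}
c_{n+1}\geq\lambda c_n+m \qquad\text{for all } n\geq0.
\end{equation}
The resulting chain is proper. There are infinitely many choices at every step, so we obtain continuum many chains. We now analyse one of them.

For odd $n$, the ray $r$ runs along $\ell_n\subset T_n$ from distance $c_{n-1}$ until it turns into $e_{n+1}$. The ray $r'$ enters $T_n'$ even earlier and leaves it later. For even $n$ the roles are exchanged. In both cases,
\[ [c_{n-1},\,c_{n+1}-m]^2\subset R_n. \]
Consider a point of the quadrant with $\lambda^{-1}h\leq v\leq\lambda h$. If its smaller coordinate lies in $[c_{n-1},c_n]$, then by \eqref{eq:Growth} it lies in this square. So $\Omega$ contains the half-lines $\rho_1$ and $\rho_2$ of slopes $\mu_1$ and $\mu_2$ from the origin, and these are geodesic rays.

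Let $x_n$ be the lower left corner of $R_n$. Every point of $B_n$ lies beyond $x_n$. For $n\geq3$ we have
\[ \Phi(x_n)=\begin{cases}(c_{n-1},c_{n-2}) & \text{if $n$ is odd,}\\ (c_{n-2},c_{n-1}) & \text{if $n$ is even.}\end{cases} \]
By \eqref{eq:Growth}, $x_n$ is below $\rho_1$ for odd $n$ and above $\rho_2$ for even $n$. Define
\[ K_n:=\begin{cases}\{\zeta\in\partial B_n \mid \zeta\text{ has slope at most }\mu_1\} & \text{if $n$ is odd,}\\ \{\zeta\in\partial B_n \mid \zeta\text{ has slope at least }\mu_2\} & \text{if $n$ is even.}\end{cases} \]
These sets are compact.

\begin{claim} \label{claim:Apart}
There are disjoint closed sets $Z_1,Z_2\subset\partial X_l$ such that, for $n\geq3$, the set $K_n$ lies in $Z_1$ if $n$ is odd and in $Z_2$ if $n$ is even.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Apart}]
For $\zeta\in\partial X_l$, let $f(\zeta)$ be the point at distance $c_1>0$ from $o$ on the ray to $\zeta$. Let $Z_1$ be the set of $\zeta$ for which $f(\zeta)$ lies in $\Omega$ and below $\rho_1$. Let $Z_2$ be the set of $\zeta$ for which $f(\zeta)$ lies in $\Omega$ and above $\rho_2$. These sets are closed and disjoint.

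Let $n\geq3$ be odd and $\zeta\in K_n$. For every point $z$ on the ray from $x_n$ to $\zeta$, the point $\Phi(z)$ is below the line of $\rho_1$. Apply Lemma \ref{lem:Barrier} with $y=o$ and $x=x_n$. It shows that the part of $[o,z]$ over $\square_{x_n}$, which lies in $\Omega$, is below $\rho_1$. Both coordinates of $\Phi(x_n)$ are at least $c_1$, so this part contains the point at distance $c_1$ from $o$. Letting $z\to\zeta$ gives $\zeta\in Z_1$. The argument for even $n$ is the same, with $\rho_2$ in place of $\rho_1$.
\end{proof}

Let $X_n^-$ be the side of $W_{n-1}$ that does not contain $B_n$, and let $X_n^+$ be the side of $W_n$ that does not contain $B_n$. These sets are closed and convex. The $X_n^-$ increase with $n$, and the $X_n^+$ decrease.

\begin{claim} \label{claim:Separate}
Every path in $\partial X_l$ from $\partial X_n^-$ to $\partial X_n^+$ meets $K_n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Separate}]
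We treat odd $n$; the even case is symmetric. Let $\hat B$ be the union of $B_n$ with the far sides of all its walls. This set is closed and convex, and it contains $X_n^-$ and $X_n^+$. Suppose that $\beta$ is a path from $\partial X_n^-$ to $\partial X_n^+$ that misses $K_n$.

Every point of $\partial X_l\setminus\partial\hat B$ lies on the plane side of a seam $L$ of $B_n$. The endpoints of $L$ have slope $\mu_1$, so they belong to $K_n$. By Lemma \ref{lem:Sides}, $\beta$ cannot pass to the plane side of $L$. Thus $\beta$ lies in $\partial\hat B$.

Let $H$ be the product of $T_n$ with the midpoint of $e_n$. As $e_n$ is a $b_1'$-edge, $H$ meets no wall of $B_n$. Hence this convex set divides $\hat B$ into two sides, one containing $X_n^-$ and the other containing $X_n^+$. By Lemma \ref{lem:Sides}, applied to $\hat B$, the path $\beta$ meets $\partial H$. But the points of $\partial H$ have slope $0$ and so belong to $K_n$, a contradiction.
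\end{proof}

Let $\xi$ be the endpoint of $\rho_1$. It lies in $\partial X_n^+$ for every $n$. We show that, for each $k\geq3$, there is no path from $\partial X_k^-$ to $\xi$. Suppose that $\beta:[0,1]\to\partial X_l$ is such a path. By Claim \ref{claim:Separate}, it meets $K_n$ for all $n\geq k$. Let $t_n$ be the first time at which it does so. Since $K_{n+1}\subset\partial B_{n+1}\subset\partial X_n^+$, the same claim gives $t_n\leq t_{n+1}$. So the $t_n$ converge to some $t$. By Claim \ref{claim:Apart}, $\beta(t)$ lies in both $Z_1$ and $Z_2$, which is impossible.

Finally, consider a different chain of the same kind, with corresponding point $\xi'$. Let $B_j$ be the last block that the two chains share. Then $\xi'$ lies on the far side of a wall of $B_j$ other than $W_j$, so $\xi'\in\partial X_k^-$ for all $k>j$. Hence $\xi$ and $\xi'$ lie in different path components. This gives continuum many path components, and a compact metrizable space cannot have more.
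\end{proof}

\begin{rem}
Give $b_1'$ length $j$ and $b_2'$ length $j$ or $j+1$, and keep the other lengths equal to $1$. We obtain an infinite sequence of cubulations of $G$, each obtained from the previous one by doubling one orbit of hyperplanes. Their boundaries are alternately path connected and not path connected.
\end{rem}

\section{Higher connectivity and the Morse boundary} \label{sec:Morse}

It remains to prove the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:Higher}]
The group $G\times\Z^k$ acts geometrically on the cube complexes $X\times\R^k$ and $X'\times\R^k$. Their boundaries are the $k$-fold unreduced suspensions of $\partial X$ and $\partial X'$. Suspension shifts reduced singular homology up by one degree, and the suspension of a path connected space is simply connected. By the Hurewicz theorem, the first boundary is $k$-connected. The $k$-th reduced homology group of the second is isomorphic to $\tilde H_0(\partial X')$, which is free abelian of rank continuum.
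\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Morse}]
The boundaries $\partial X$ and $\partial X'$ are not homotopy equivalent, since only one of them is path connected.

For the Morse boundaries we use Corollary 1.3 of \cite{IM}, which builds on \cite{BF}. It applies to every uniformly locally finite $\CAT$ cube complex. It states that the visual topology on the Morse boundary is the quotient topology obtained from the set of Morse points of the Roller boundary by identifying asymptotic points.

Collapsing one of the two copies of each doubled hyperplane, equivariantly, defines a quasi-isometry $X'\to X$. It sends combinatorial geodesics to combinatorial geodesics, up to reparametrization, and it extends to a continuous surjection of Roller boundaries. As these are compact, the extension is a closed map. A point is Morse if and only if its image is, so the restriction to Morse points is again a closed surjection, and hence a quotient map. Two Morse points are asymptotic if and only if their images are. Thus the induced equivariant bijection of Morse boundaries is a homeomorphism.
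\end{proof}

Together with the invariance of connectedness, Theorem \ref{thm:A} leaves one basic connectivity property to be examined. Our construction gives no information about it, because it relies on seams that separate the space while having a fixed slope inside a product. We therefore end with a question.

\begin{quest*}
Suppose that a group acts geometrically on two $\CAT$ cube complexes, and that one of the two visual boundaries is locally connected. Is the other one locally connected as well?
\end{quest*}

\end{document}
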